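\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Mizohata-Takeuchi estimates without radial symmetry]{Mizohata-Takeuchi estimates for the Navier-Lam\'e operator in every dimension and without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J47, 74B05. Secondary 42B37.}
\keywords{Elasticity system, resolvent estimates, X-ray transform.}

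\begin{abstract}
We prove the Mizohata-Takeuchi estimate for the resolvent of the Navier-Lam\'e operator in every dimension $d\ge2$, for all weights that are constant on the dilates of the boundary of a smooth convex body with positive curvature. The dependence on the weight and on the Lam\'e constants is optimal. Barcel\'o, Ruiz, Vilela and Wright had treated the Euclidean ball in dimensions 2 and 3. For the same weights we obtain the Mizohata-Takeuchi inequality on every smooth, closed, positively curved convex hypersurface. For unrestricted weights the resolvent estimate is false: we construct weights supported in balls of radius $R\to\infty$ for which it fails by a factor $R^{1/300}$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

By a weight we mean a Borel function $V:\R^d\to[0,\infty)$, $d\ge2$. Its X-ray norm is
\[
\tn V_X=\sup\Big\{\int_{\rm L}V:\ {\rm L}\text{ a line in }\R^d\Big\}.
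\]
For a compact hypersurface $\Sigma$ with surface measure $d\sigma$, the Mizohata-Takeuchi conjecture is the inequality
\begin{equation}\label{MT}
\int_{\R^d}|\widehat{g\,d\sigma}|^2\,V\le C\,\tn V_X\,\|g\|_{L^2(\Sigma)}^2 .
\end{equation}
It grew out of the work of Takeuchi and Mizohata on first order perturbations of the Schr\"odinger equation, see \cite{Mi}.

When $\Sigma$ is a sphere and $V$ is radial, \eqref{MT} is due to Barcel\'o, Ruiz and Vega \cite{BRV} and to Carbery and Soria \cite{CS}. These results rest on separation of variables. Recently Hao, Wang and Zhang \cite{HWZ} proved \eqref{MT} for uniformly convex plane curves and indicator functions of semialgebraic sets of bounded complexity.

For general weights supported in a ball of radius $R$, and positively curved $\Sigma$, Carbery, Iliopoulou and Wang \cite{CIW} obtained \eqref{MT} with a loss $R^{\frac{d-1}{d+1}+\eps}$. Cairo \cite{C} disproved the conjecture by showing that a loss $\log R$ occurs. Power losses were found for many $C^k$ hypersurfaces in \cite{CZ}. For every smooth non-flat hypersurface they were found by Cairo, Fenves, Kova\v c, Oliveira, Zakharov and Zhang \cite{CFKOZZ}, with a small unspecified exponent.

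In \cite{BRV} the radial case of \eqref{MT} comes together with a stronger statement. The outgoing solution of $\Delta u+k^2u=f$ satisfies
\begin{equation}\label{Helm}
k\|u\|_{L^2(V)}+\|\nabla u\|_{L^2(V)}\le C\,\tn V_X\,\|f\|_{L^2(V^{-1})}.
\end{equation}
We are concerned with the corresponding question for the Navier-Lam\'e equation
\begin{equation}\label{NL}
\Delta^*\bu+\omega^2\bu=\bff,\qquad \Delta^*=\mu\Delta+(\lambda+\mu)\nabla{\rm div},\qquad\omega>0,
\end{equation}
where $\mu>0$ and $2\mu+\lambda>0$. We write
\[
c_p=\sqrt{2\mu+\lambda},\qquad c_s=\sqrt\mu,\qquad c_*=\min(c_p,c_s).
\]
We take $\bff$ in the space $L^2_c$ of compactly supported $L^2$ functions. The outgoing solution of \eqref{NL}, the one selected by the Kupradze radiation conditions, is $\bu=(\Delta^*+\omega^2+i0)^{-1}\bff$.

Weighted estimates for \eqref{NL} were obtained in \cite{BFPRV} for classes of weights that behave well under singular integrals. Barcel\'o, Ruiz, Vilela and Wright \cite{BRVW} showed that this method does not apply to radial weights with finite X-ray norm. They nevertheless proved the analogue of \eqref{Helm} for those weights when $d=2,3$, using addition formulae for the fundamental solution and cancellations between Bessel functions.

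We remove the restriction on the dimension, and we also dispense with rotational symmetry. Call $\rho:\R^d\to[0,\infty)$ a \emph{gauge} if it is positively homogeneous of degree one and, away from the origin, $\rho$ is positive and $C^\infty$ and $\rho^2$ has positive definite Hessian. Equivalently, $\{\rho\le1\}$ is a smooth convex body with positive Gaussian curvature and with $0$ in its interior. The body need not have any symmetry. A weight is \emph{$\rho$-radial} if it has the form $V(x)=v(\rho(x))$. No regularity or monotonicity of $v$ is assumed.

Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$ and let $\rho$ be a gauge. There is $C>0$, depending only on $d$ and $\rho$, such that the following holds for every $\rho$-radial weight $V$.
\begin{itemize}
\item[(i)] For all $\omega>0$ and $\bff\in L^2_c$, the outgoing solution of \eqref{NL} satisfies
\begin{equation}\label{mainest}
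c_*\omega\,\|\bu\|_{L^2(V)}+c_*^2\,\|\nabla\bu\|_{L^2(V)}\le C\,\tn V_X\,\|\bff\|_{L^2(V^{-1})}.
\end{equation}
So does $\bu=(\Delta^*+z)^{-1}\bff$ for $z\in\mathbb C\setminus[0,\infty)$, with $\omega=|z|^{1/2}$.
\item[(ii)] Conversely, if the outgoing solutions satisfy $c_*\omega\|\bu\|_{L^2(V)}\le A\|\bff\|_{L^2(V^{-1})}$ for all $\omega>0$ and $\bff\in L^2_c$, then $\tn V_X\le CA$.
\end{itemize}
\end{theorem}

Estimate \eqref{mainest} passes at once to any weight with a $\rho$-radial majorant, with the X-ray norm of the majorant on the right. Thus the case $\rho(x)=|x|$, $d=2,3$, contains \cite[Theorems 1.1 and 1.2]{BRVW}. The constant is moreover uniform in the incompressible limit $\lambda\to\infty$. Other gauges cannot be reached by radial majorization. Indeed, the indicator function of $\{R\le\rho\le R+1\}$ has X-ray norm of order $R^{1/2}$. Unless $\rho$ is a multiple of $|x|$, its least radial majorant has X-ray norm of order $R$.

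Theorem \ref{main} follows from a scalar estimate in which the operator may be anisotropic too.

\begin{theorem}\label{scalar}
Let $d\ge2$ and let $\rho$ and $\varphi$ be gauges. Let $m\in C^\infty(\R^d\setminus\{0\})$ be positively homogeneous of degree $s\in[-1,1]$. There is $C>0$ such that
\begin{equation}\label{scalarest}
\big\|m(D)(\varphi(D)^2-z)^{-1}f\big\|_{L^2(V)}\le C\,|z|^{\frac{s-1}2}\,\tn V_X\,\|f\|_{L^2(V^{-1})}
\end{equation}
for all $\rho$-radial $V$, all $f\in L^2_c$, and all $z\in\mathbb C\setminus[0,\infty)$ or $z=k^2\pm i0$ with $k>0$. Moreover, \eqref{MT} holds for $\Sigma=\{\varphi=1\}$ and all $\rho$-radial weights.
\end{theorem}

To our knowledge this is new even for the Laplacian and the sphere when $\rho$ is not Euclidean. It also applies to every anisotropic elastic medium whose symbol has the form $\sum_j\varphi_j(\xi)^2\Pi_j(\xi)$, with gauges $\varphi_j$ and smooth eigenprojections $\Pi_j$.

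The full conjecture for the resolvent would be \eqref{mainest} for all weights. It is false in every dimension.

\begin{theorem}\label{counter}
Let $d\ge2$. There are $c>0$, a sequence $R\to\infty$, and nonzero weights $V_R\in C_0^\infty(B(0,R))$ for which the best constant in \eqref{MT}, with $\Sigma=S^{d-1}$, is at least $cR^{1/300}$. Moreover, for $\omega=c_s$ there are nonzero $\bff_R\in C_0^\infty\cap L^2(V_R^{-1})$ whose outgoing solutions satisfy
\[
c_s\omega\,\|\bu_R\|_{L^2(V_R)}\ge c\,R^{1/300}\,\tn{V_R}_X\,\|\bff_R\|_{L^2(V_R^{-1})}.
\]
\end{theorem}

Other frequencies are obtained by dilation. The existence of some power loss in \eqref{MT} is the theorem of \cite{CFKOZZ}, and we follow that paper in using number fields of bounded root discriminant. What is new is the explicit exponent, which comes from a different mechanism: squaring is additive modulo 2. We do not claim that $1/300$ is optimal. Nor do we know whether Theorem \ref{main} holds for every convex body, without smoothness or curvature.

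The paper is organized as follows. Section 2 contains elementary facts about $\rho$-radial weights. In Section 3, the core of the argument, we estimate the resolvent near $\Sigma$. Since variables no longer separate, we regard $r=\rho(x)$ as an evolution variable. Near rays tangent to the level sets of $\rho$, the equation then becomes an Airy equation with an increasing operator-valued coefficient. A weighted inequality for this equation, Lemma \ref{airy}, replaces the Bessel function estimates of \cite{BRV,BRVW}. Theorems \ref{main} and \ref{scalar} are proved in Section 4, and Theorem \ref{counter} in Section 5. Two key lemmas are postponed to Section 6.

\textbf{Notation.} We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $D=-i\nabla$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\ad_QT=[Q,T]$. The constants implicit in $\lesssim$ and $\sim$ may depend on $d$, $\rho$, $\varphi$ and fixed symbols. They never depend on the weight, the data or the scale.

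\section{The class of $\rho$-radial functions with bounded X-ray transform}

For $v\ge0$ on $[0,\infty)$ put
\[
\mathcal Av(b)=\int_b^\infty\frac{r\,v(r)}{(r^2-b^2)^{1/2}}\,dr,\qquad \tn v=\sup_{b\ge0}\mathcal Av(b).
\]
In particular $\int v\le\tn v$.

\begin{lemma}\label{lines}
If ${\rm L}$ is a line and $b=\min_{\rm L}\rho$, then $\int_{\rm L}v\circ\rho\sim\mathcal Av(b)$. Hence $\tn{v\circ\rho}_X\sim\tn v$.
\end{lemma}

\begin{proof}
For $b=0$ this follows from homogeneity. For $b>0$, parametrize ${\rm L}$ by arc length $t$ from the point where $\rho=b$, and let $r(t)$ be the value of $\rho$. The Hessian of $\rho^2$ is homogeneous of degree zero, so $(r^2)''\sim1$. Therefore $|(r^2)'|\sim|t|\sim(r^2-b^2)^{1/2}$. Now change variables from $t$ to $r$ on each half-line.
\end{proof}

A positive function $W$ is \emph{tempered} if $W(x)\le C\la x-y\ra^{N}W(y)$ for some $C,N$. By Schur's test, an operator whose kernel is $O(\la x-y\ra^{-M})$ for every $M$ is bounded on $L^2(W)$. Its norm depends on $W$ only through $C$ and $N$.

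\begin{lemma}\label{smooth}
Let $\tn v=1$ and $\tilde v(r)=\int_0^\infty v(t)\la r-t\ra^{-2}dt$. Then $\tilde v$ is continuous and
\begin{equation}\label{regular}
0<\tilde v\le1,\qquad \tilde v(r)\le2\la r-r'\ra^2\,\tilde v(r'),\qquad\tn{\tilde v}\lesssim1 .
\end{equation}
Put $V=v\circ\rho$ and $\tilde V=\tilde v\circ\rho$. Convolution with a Schwartz function $K$ maps $L^2(\tilde V)$ to $L^2(V)$ and $L^2(V^{-1})$ to $L^2(\tilde V^{-1})$, with norms bounded by a seminorm of $K$.
\end{lemma}

\begin{proof}
The first two properties are clear, and $\int\tilde v\le\pi$. For the third it therefore suffices to bound $b^{1/2}\int_b^{2b}\tilde v(r)(r-b)^{-1/2}dr$. Extend $v$ by zero and write $\tilde v(r)=\int v(r-t)\la t\ra^{-2}dt$. Each $t$ with $|t|\le b/2$ contributes $\lesssim\la t\ra^{-2}\mathcal Av(b-t)$, which is integrable in $t$. The range $|t|>b/2$ contributes at most $\la b/2\ra^{-2}$ to $\tilde v(r)$, hence $\lesssim b\la b\ra^{-2}$ in all.

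A convex hypersurface has area $\lesssim R^{d-1}$ inside any ball of radius $R$. Also $|\nabla\rho|\sim1$, so $|x-y|\gtrsim|\rho(x)-\rho(y)|$. The coarea formula thus gives
\[
\int\la x-y\ra^{-d-2}V(x)\,dx\lesssim\int_0^\infty v(t)\la t-\rho(y)\ra^{-2}dt=\tilde V(y).
\]
The mapping properties now follow from $|K*f|^2\le\|K\|_1\,|K|*|f|^2$ and from
\begin{equation}\label{CS}
|K*f|^2\le(|K|*V)\,\big(|K|*(|f|^2V^{-1})\big).\qedhere
\end{equation}
\end{proof}

The next lemma is known, see \cite{BRV} and \cite[Section 5]{BRVW}.

\begin{lemma}\label{riesz}
If $|\partial^\alpha M(\xi)|\le C_\alpha|\xi|^{-1-|\alpha|}$ on $\R^d\setminus\{0\}$ for all $\alpha$, then
$\|M(D)f\|_{L^2(V)}\lesssim\tn V_X\|f\|_{L^2(V^{-1})}$ for every weight $V$ and $f\in L^2_c$.
\end{lemma}

\begin{proof}
The dyadic pieces of $M$ have kernels $O(2^{j(d-1)}\la2^jx\ra^{-d})$, so the kernel of $M(D)$ is $O(|x|^{1-d})$. In polar coordinates, $|x|^{1-d}*V\lesssim\tn V_X$. Now integrate \eqref{CS} against $V$.
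\end{proof}

\section{The resolvent near the characteristic surface}

Let $\Sigma=\{\varphi=1\}$. Fix a real function $p$ such that $p-1\in C_0^\infty(\R^d)$, $p=\varphi-1$ near $\Sigma$, and $p\ne0$ off $\Sigma$. Put $P=p(D)$ and $Z=(\nabla p)(D)$. Let $x\wedge Zu$ be the array with entries $x_jZ_lu-x_lZ_ju$, $j<l$. The aim of this section is the following estimate.

\begin{proposition}\label{global}
Let $v$ be continuous and have the three properties in \eqref{regular}, and let $V=v\circ\rho$. Then
\[
\|(P\mp i0)^{-1}f\|_{L^2(V)}\lesssim\|f\|_{L^2(V^{-1})},\qquad f\in\mathcal S(\R^d).
\]
\end{proposition}

We first state two lemmas, whose proofs are in Section 6. The first is a version of the Agmon-H\"ormander and Morawetz estimates, compare \cite{AH,PV,RS}.

\begin{lemma}\label{morawetz}
Let $f\in\mathcal S(\R^d)$, $u=(P\mp i0)^{-1}f$ and $f^\sharp=|f|+\la\cdot\ra^{-d-2}*|f|$. Then
\[
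\mathcal M(u):=\sup_{R\ge1}\frac1R\int_{|x|\le R}|u|^2+\int\frac{|x\wedge Zu|^2}{\la x\ra^3}\lesssim\int|u|f^\sharp+\|f\|_2^2<\infty .
\]
\end{lemma}

The second is the main new ingredient. For $w>0$ on an interval $I=[r_0,r_1]$ put
\[
[w]=\sup_{b\in I}\int_b^{r_1}w(r)(r-b)^{-1/2}dr .
\]

\begin{lemma}\label{airy}
Given $c>0$ and constants $C_0,C_1,\dots$, there are $l_0,C>0$ with the following property. Let $0<h\le1$ and $|I|\le l_0$. Let $Q(r)$, $r\in I$, be a smooth family of bounded self-adjoint operators on a Hilbert space $\mathcal H$ such that
\[
Q'\ge c,\qquad\|Q''\|\le C_0,\qquad\|\ad_Q^kQ'\|\le C_kh^k\quad(k\ge0).
\]
Then for every continuous $w>0$ and every smooth $u:I\to\mathcal H$ vanishing near the endpoints,
\[
\int_Iw\,\|u\|^2dr\le C\,h^{-2}\,[w]^2\int_Iw^{-1}\|h^2u''+Qu\|^2dr .
\]
\end{lemma}

Lemma \ref{airy} yields an estimate on a single dyadic shell. The normal form used to apply it is standard in the study of traces on one curved hypersurface, see \cite{T,HT,G}. Here all the level sets of $\rho$ have to be treated at once.

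\begin{lemma}\label{local}
Let $V$ be as in Proposition \ref{global}, $f\in\mathcal S(\R^d)$ and $u=(P\mp i0)^{-1}f$. Put $m_R=\int_{R/2}^{4R}v$ and $\vartheta_R(x)=\la{\rm dist}(x,\{R/2\le\rho\le4R\})\ra^{-4}$. There is $R_1\ge1$, independent of $V$ and $f$, such that for $R\ge R_1$
\[
\int_{R\le\rho\le2R}|u|^2V\lesssim\int\vartheta_R\Big(\frac{|f|^2}V+\frac{|x\wedge Zu|^2}{R^3}+\Big(\frac{m_R}R+\frac1{R^3}\Big)|u|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $h=1/R$, and replace $u,f$ by $u(\cdot/h),f(\cdot/h)$, so that $p(hD)u=f$. Put
\[
w(r)=h^{-1}v(r/h),\quad W=w\circ\rho,\quad\vartheta=\vartheta_R(\cdot/h),\quad M=x\wedge(\nabla p)(hD).
\]
Then $w\le1/h$, $\int_{1/2}^4w=m_R\lesssim1$, and $[w]\lesssim1$ on subintervals of $[1/2,4]$. We must bound $\int_{1\le\rho\le2}|u|^2W$ by a multiple of
\[
\mathcal R=\int\vartheta\,\big(h^{-2}|f|^2W^{-1}+|Mu|^2+(m_R+h^2)|u|^2\big).
\]
We use the semiclassical calculus of \cite[Chapters 4 and 9]{Z}, and $\beta(x,hD)$ denotes the left quantization. Let $\Omega=\{1/2<\rho<4\}$. We have $\vartheta=1$ on $\Omega$, and $\vartheta W^j$ is tempered as a function of $x/h$. Hence for $\beta\in C_0^\infty(\Omega\times\R^d)$,
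\begin{equation}\label{schur}
\int|\beta(x,hD)g|^2W^j\lesssim\int\vartheta|g|^2W^j,\qquad j=0,\pm1 .
\end{equation}

It suffices to prove the following claim. Each $(x_0,\xi_0)\in\Omega\times\Sigma$ has a neighborhood such that, for $\beta\in C_0^\infty$ supported there, $u_\beta=\beta(x,hD)u$ satisfies
\begin{equation}\label{claim}
\int|u_\beta|^2W\lesssim\mathcal R .
\end{equation}
To see this, take $\psi\in C_0^\infty(\Omega)$ equal to 1 on $\{1\le\rho\le2\}$. By a partition of unity, $\psi(x)$ is a finite sum of such symbols $\beta$ and of a symbol $\beta_0$ that vanishes for $\xi$ near $\Sigma$. We have $\beta_0(x,hD)u=(\beta_0/p)(x,hD)f$ and $\beta_0/p-\psi\in C_0^\infty(\Omega\times\R^d)$. So this last piece is controlled by \eqref{schur} and the inequality $W\le h^{-2}W^{-1}$.

Near $x_0$ choose coordinates $(r,y)$ with $r=\rho(x)$ and $y\in\R^{d-1}$, and let $(\tau,\eta)$ be the dual variables. Then $\partial_\tau p=\nabla p\cdot\nabla\rho$ and $\partial_\tau^2p=\nabla^2p(\nabla\rho,\nabla\rho)$. Below we find a smooth real $e\neq0$ such that, near our point,
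\[
ep=\ell,\qquad\text{where}\quad\ell=\tau-a\quad\text{or}\quad\ell=(\tau-a)^2-q .
\]
Here $a,q$ are real functions of $(r,y,\eta)\in[1/2,4]\times\R^{2d-2}$, bounded with all their derivatives. Let $A(r),Q_0(r)$ be their Weyl quantizations on $\mathcal H=L^2(\R^{d-1})$. Let $L=hD_r-A$ or $L=(hD_r-A)^2-Q_0$, respectively.

Since $(e\beta p)(x,hD)u=(e\beta)(x,hD)f$, the formulae for composition and change of variables give
\begin{equation}\label{inter}
Lu_\beta=(e\beta)(x,hD)f+h\,\beta_1(x,hD)u+h^2Eu,\qquad\|Eu\|_{L^2(dr\,dy)}^2\lesssim\int\vartheta|u|^2,
\end{equation}
with $\beta_1$ smooth and supported in $\supp\beta$. More precisely, those formulae are applied to $\chi u$, where $\chi$ is a cutoff in the chart equal to 1 near the $x$-support of $\beta$. On $(1-\chi)u$ the operators with symbols $\beta$, $e\beta p$ and $\beta_1$ act by kernels that are $O(h^N\la x'\ra^{-N})$ with all derivatives, for every $N$, where $x'$ is the variable of integration. These terms can be put into $E$, because $\vartheta\gtrsim h^4\la x\ra^{-4}$.

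\underline{TRANSVERSAL CASE}: $\nabla p(\xi_0)\cdot\nabla\rho(x_0)\ne0$. The implicit function theorem gives $\ell=\tau-a$, and we may take $a\in C_0^\infty$. Since $A(r)$ is self-adjoint and $u_\beta$ has compact support,
\[
\sup_r\|u_\beta(r)\|\le h^{-1}\int\|Lu_\beta(r)\|\,dr .
\]
By \eqref{inter}, \eqref{schur} and the Cauchy-Schwarz inequality,
\[
\int|u_\beta|^2W\lesssim m_R\Big(h^{-2}m_R\int\vartheta|f|^2W^{-1}+\int\vartheta|u|^2\Big)\lesssim\mathcal R .
\]

\underline{TANGENTIAL CASE}: $\nabla p(\xi_0)\cdot\nabla\rho(x_0)=0$. Now $\nabla\rho(x_0)$ is tangent to $\Sigma$ at $\xi_0$, so $\partial_\tau^2p>0$ there because $\varphi$ is a gauge. The Malgrange preparation theorem \cite[Theorem 7.5.5]{H} writes $p$ locally as a nonvanishing real factor times a real monic quadratic polynomial in $\tau$. This gives $\ell=(\tau-a)^2-q$ near the point.

Let $g=\{\tau-a,q\}=\partial_rq+\{q,a\}$, with the Poisson bracket normalized by $\{\tau,r\}=1$. At our point $p=\{p,r\}=0$, and therefore
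\[
2g=\{\ell,\{\ell,r\}\}=e^2\{p,\{p,\rho\}\}=e^2\,\nabla^2\rho(\nabla p,\nabla p)>0,
\]
because $\rho$ is a gauge.

We extend the symbols so as to keep this positivity. Cut off $a$ so that $a\in C_0^\infty$. Choose $\tilde g\ge2c>0$ that equals $g$ near the point and is constant outside a compact set. Solve $\partial_r\tilde q+\{\tilde q,a\}=\tilde g$, with data in $C_0^\infty$ at $r=\rho(x_0)$ that agree with $q$ near the point. Then $\tilde q=q$ near the point, and $\tilde q$ depends only on $r$ for large $(y,\eta)$. We replace $q$ by $\tilde q$.

Let $U(r)$ be a unitary solution of $hD_rU=AU$, and put $Q=U^*Q_0U$. Then
\[
U^*LU=-(h^2\partial_r^2+Q),\qquad Q'=U^*G_0U,\qquad G_0=Q_0'+\tfrac ih[Q_0,A].
\]
The symbol of $G_0$ is $\tilde g+O(h)$, with all derivatives. By G\aa rding's inequality, $Q'\ge c$ for small $h$. The calculus also gives $\ad_{Q_0}^kG_0=O(h^k)$ and $Q''=U^*(G_0'+\frac ih[G_0,A])U=O(1)$.

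Shrink the neighborhood so that $r$ ranges in an interval of length less than $l_0$. Apply Lemma \ref{airy} to $U^*u_\beta$ with the weight $w+1$. Together with \eqref{inter} and \eqref{schur}, this gives
\[
\int|u_\beta|^2W\lesssim h^{-2}\int\vartheta|f|^2W^{-1}+\|\beta_1(x,hD)u\|_2^2+h^2\int\vartheta|u|^2 .
\]
Finally, $x_0\cdot\nabla\rho(x_0)=\rho(x_0)\ne0$, so $x_0\wedge\nabla p(\xi_0)\ne0$. If the neighborhood is small, we can write $\beta_1=\beta_2\cdot(x\wedge\nabla p)$ with $\beta_2\in C_0^\infty(\Omega\times\R^d)$. Then
\[
\beta_1(x,hD)=\beta_2(x,hD)\cdot M+h\beta_3(x,hD)
\]
with $\beta_3$ in the same class. Now \eqref{schur} gives \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
We sum Lemma \ref{local} over $R=2^jR_1$, $j\ge0$. For fixed $x$ we have $\vartheta_R(x)\lesssim(R+|x|)^{-4}$, except for boundedly many $R\sim|x|$. Hence
\[
\sum_R\vartheta_R\lesssim1,\quad\sum_RR^{-3}\vartheta_R\lesssim\la x\ra^{-3},\quad\int\vartheta_R|u|^2\lesssim R\,\mathcal M(u),\quad\sum_Rm_R\lesssim1 .
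\]
On $\{\rho\le R_1\}$ we use $V\le1$. We obtain
\[
\|u\|_{L^2(V)}^2\lesssim\|f\|_{L^2(V^{-1})}^2+\mathcal M(u)<\infty .
\]
By \eqref{regular} and Schur's test, $\|f\|_2+\|f^\sharp\|_{L^2(V^{-1})}\lesssim\|f\|_{L^2(V^{-1})}$. So Lemma \ref{morawetz} gives
\[
\mathcal M(u)\lesssim\|u\|_{L^2(V)}\|f\|_{L^2(V^{-1})}+\|f\|^2_{L^2(V^{-1})},
\]
and the result follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{scalar}}

As in \cite[Section 5]{BRVW}, we separate the frequencies near $\Sigma$ from the rest.

\begin{proof}[Proof of Theorem \ref{scalar}]
We may assume $0<\tn V_X<\infty$. Dilations preserve the class of $\rho$-radial weights, and $\tn{V(\cdot/k)}_X=k\tn V_X$. So we may assume $|z|=1$ and, by Lemma \ref{lines}, $\tn v=1$. We first show that for $\chi\in C_0^\infty(\{1/4<\varphi<4\})$,
\begin{equation}\label{half}
\|\chi(D)(\varphi(D)-\zeta)^{-1}f\|_{L^2(V)}\lesssim\|f\|_{L^2(V^{-1})},
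\end{equation}
uniformly for $\zeta\notin\R$ and for $\zeta=t\pm i0$, $t\in\R$.

Let $\zeta=1\pm i0$. The operator equals $\chi_1(D)(P\mp i0)^{-1}\chi(D)$, where $\chi_1\in C_0^\infty$ agrees with $p/(\varphi-1)$ near $\supp\chi$. Note that $\chi(D)f\in\mathcal S$. By Lemma \ref{smooth} and Proposition \ref{global}, the three factors map
\[
L^2(V^{-1})\to L^2(\tilde V^{-1})\to L^2(\tilde V)\to L^2(V).
\]
The bound is uniform for $\chi$ in bounded subsets of $C_0^\infty(\R^d\setminus\{0\})$. A dilation therefore gives \eqref{half} for $t\in[1/8,8]$. For the other real $t$, Lemma \ref{riesz} applies uniformly.

Next, for $f,g\in L^2_c$ we have
\[
\la\chi(D)(\varphi(D)-\zeta)^{-1}f,g\ra=\int\frac{F(t)}{t-\zeta}\,dt\qquad\text{with }F\in C_0^\infty(\R).
\]
In each half-plane this function of $\zeta$ is holomorphic, continuous up to the boundary, and tends to zero at infinity. The maximum principle and duality give \eqref{half} for $\zeta\notin\R$.

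Now write $z=\zeta^2$, and take $\chi_0\in C_0^\infty(\{1/4<\varphi<4\})$ equal to 1 on $\{1/2\le\varphi\le2\}$. Then
\[
\frac m{\varphi^2-z}=\frac{m\chi_0}{2\zeta}\Big(\frac1{\varphi-\zeta}-\frac1{\varphi+\zeta}\Big)+\frac{m(1-\chi_0)}{\varphi^2-z}.
\]
The first term is covered by \eqref{half}. The second is a symbol of order $s\ge-1$ at the origin and of order $s-2\le-1$ at infinity, so Lemma \ref{riesz} applies. This proves \eqref{scalarest}.

Finally,
\[
\int_\Sigma|\hat f|^2d\sigma\sim\im\la(\varphi(D)^2-1-i0)^{-1}f,f\ra\lesssim\tn V_X\|f\|_{L^2(V^{-1})}^2,
\]
which is the dual form of \eqref{MT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Pi_p(\xi)=\xi\xi^t/|\xi|^2$ and $\Pi_s={\rm I}-\Pi_p$. Then
\[
(\Delta^*+z)^{-1}=-\sum_{j\in\{p,s\}}c_j^{-2}\,\Pi_j(D)\,(|D|^2-z/c_j^2)^{-1}.
\]
Apply Theorem \ref{scalar} with $\varphi=|\xi|$, taking for $m$ the entries of $\Pi_j$ and of $\xi_l\Pi_j$. The resulting constants are multiples of $c_j^{-1}|z|^{-1/2}$ and $c_j^{-2}$ respectively. This proves (i).

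The same formula shows that the outgoing solution satisfies
\begin{equation}\label{imag}
-\im\la\bu,\bff\ra=\frac1{4(2\pi)^{d-1}}\sum_{j\in\{p,s\}}\frac1{c_j\omega}\int_{|\xi|=\omega/c_j}|\Pi_j\hat\bff|^2d\sigma .
\end{equation}
To prove (ii), choose $j$ with $c_j=c_*$ and a unit vector $\mathbf e$ in the range of $\Pi_j(0,\dots,0,1)$. Take $\bff=e^{i\omega x_d/c_*}F\mathbf e$ with $F\in L^2_c$, and let $\omega\to\infty$. By \eqref{imag}, Fatou's lemma and Plancherel's theorem in $\R^{d-1}$,
\[
\int_{\R^{d-1}}\Big|\int F(x',x_d)\,dx_d\Big|^2dx'\le4A\int|F|^2V^{-1}.
\]
Let $F$ be the restriction of $V$ to $\{x'\in E,\ |x_d|\le n,\ V\le n\}$, where $E$ is any bounded Borel set. Letting $n\to\infty$, we find $\int V(x',x_d)\,dx_d\le4A$ for almost every $x'$. By Lemma \ref{lines}, $\mathcal Av(b)\lesssim A$ for a dense set of $b\ge0$. By Fatou's lemma this holds for all $b$, and Lemma \ref{lines} gives (ii).
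\end{proof}

\section{Proof of Theorem \ref{counter}}

The weight will be positive definite, as in \cite{C}. The passage from a number field to the parabola, and from there to the sphere, adapts the scheme of \cite{CFKOZZ}. We need two classical facts.

First, by Martinet \cite{Ma}, the field $\mathbb Q(\sqrt2,\sqrt{70035})$ has an infinite tower of totally real unramified extensions. Hence there are totally real fields $F\ni\sqrt2$ of arbitrarily large degree $n$ with discriminant $\delta^n$, where $\delta=4\sqrt{70035}<1059$. We identify $a\in F$ with the vector $(a_1,\dots,a_n)\in\R^n$ of its conjugates, and we multiply vectors coordinatewise. The ring of integers $\mathfrak o$ is a lattice of covolume $\delta^{n/2}$, and $\prod|a_i|\ge1$ for $0\ne a\in\mathfrak o$. In this section the implicit constants are independent of $n$.

Second, every interval $J$ has a Selberg majorant, see \cite{Va}. This is a continuous function that is at least $1_J$, has integral $|J|+2\delta$, and has Fourier transform supported in $[-\frac1{2\delta},\frac1{2\delta}]$, in the normalization $e^{-2\pi ix\xi}$.

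Put $T_\alpha(a)=\prod_i(1-|a_i|/\alpha)_+$, a positive definite function on $\R^n$. Then
\begin{equation}\label{count}
\sum_{a\in x+2\mathfrak o}T_\alpha(a)\le\Big(\frac{\alpha+2\delta}{2\sqrt\delta}\Big)^n,\qquad x\in\R^n,\ \alpha>0 .
\end{equation}
Indeed, the lattice dual to $2\mathfrak o$ is half the inverse different. Its nonzero elements have norm at least $(2\delta)^{-n}$ in absolute value, and hence a coordinate of size at least $1/(2\delta)$. By Poisson summation with a product of Selberg majorants, a box $\prod J_i$ contains at most $(2\sqrt\delta)^{-n}\prod(|J_i|+2\delta)$ points of $x+2\mathfrak o$. Averaging over $J_i=[-r_i,r_i]$, $0<r_i<\alpha$, gives \eqref{count}.

Since squaring is additive modulo 2, the set
\[
\Gamma=\{(a,b)\in\mathfrak o^2:\ b\equiv a^2\bmod2\mathfrak o\}
\]
is a group. It contains every point $(a,a^2)$ with $a\in\mathfrak o$, but it meets non-vertical lines sparsely.

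\begin{lemma}\label{frob}
For $\theta\in F$, the elements $a$ with $(a,\theta a)\in\Gamma$ lie in at most $2^{n/2}$ classes modulo $2\mathfrak o$.
\end{lemma}

\begin{proof}
Such an $a$ satisfies $a(a-\theta)\in2\mathfrak o$. Let $\mathfrak p\mid2$ be a prime ideal of norm $q$, with valuation $\nu$. Put $e=\nu(\sqrt2)$ and $k=\nu(\theta)$, so that $\nu(a)+\nu(a-\theta)\ge2e$. We count the possible classes of $a$ modulo $\mathfrak p^{2e}$.

If $k\ge e$, then $\nu(a)\ge e$, which leaves $q^e$ classes. If $0\le k<e$, then one of $\nu(a)$, $\nu(a-\theta)$ is at most $k$, so the other is at least $2e-k$. This leaves at most $2q^k\le q^e$ classes. If $k<0$, then $\nu(a)>2e$, which leaves one class. Finally $\prod_{\mathfrak p}q^e=2^{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $n$ be large and put
\[
\alpha=2^{16},\quad S=2^{20},\quad\beta=2^{44},\quad N=(4\alpha\beta)^n=2^{62n},\quad R=N^2,
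\]
\[
\mathfrak m=\Big(\frac{\alpha+2\delta}{\sqrt{2\delta}}\Big)^n,\qquad\mathfrak m'=\Big(\frac{\beta+2\delta}{2\sqrt\delta}\Big)^n .
\]

\emph{Step 1: the frequencies.} For $t\in\R^n$ let $\mathcal P=\mathfrak o\cap(t+[-S,S]^n)$. Average over $t\in\R^n/\mathfrak o$. The mean of $\sum_{a,a'\in\mathcal P}T_\alpha(a-a')$, divided by the mean of $\#\mathcal P$, equals
\[
\sum_{a\in\mathfrak o}T_\alpha(a)T_{2S}(a)\ge\delta^{-n/2}\int T_\alpha T_{2S}=\Big(\frac{95\,\alpha}{96\sqrt\delta}\Big)^n .
\]
The inequality is Poisson summation for a positive definite function. Fix $t$ for which $\mathcal P\ne\emptyset$ and the corresponding ratio is at least this large.

For $\gamma=(a,b)\in\Gamma$ put $\tilde b=b-2ta\in\R^n$ and $\Phi(\gamma)=T_\alpha(a)T_\beta(\tilde b)$. Then $\Phi$ is nonnegative, finitely supported and positive definite on $\Gamma$. For $a,a'\in\mathcal P$, the element $\gamma_{a,a'}=(a-a',a^2-a'^2)\in\Gamma$ has $\tilde b=(a-a')(a+a'-2t)$. Thus $|\tilde b_i|\le2S\alpha=\beta/128$ whenever $T_\alpha(a-a')\neq0$. Since
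\[
\sqrt2\cdot\frac{95}{96}\cdot\frac{127}{128}\cdot\frac\alpha{\alpha+2\delta}>\frac43>2^{124/300},
\]
we conclude that
\begin{equation}\label{energy}
\sum_{a,a'\in\mathcal P}\Phi(\gamma_{a,a'})\ge R^{1/300}\,\mathfrak m\,\#\mathcal P .
\end{equation}

\emph{Step 2: strips.} Consider the $\gamma\in\supp\Phi$ for which $(a_1,\tilde b_1)$ lies in a given strip of width $1/N$ in $\R^2$. For any three of them, the determinant $(a'-a)(b''-b)-(a''-a)(b'-b)$ belongs to $\mathfrak o$. Its $i$-th conjugate is twice the signed area of the triangle formed by the three points $(a_i,\tilde b_i)$. In absolute value this is at most $4\alpha\beta$, and at most $4\beta/N$ when $i=1$. The norm is thus at most $1/\alpha$ in absolute value, and the determinant vanishes.

So all these $\gamma$ lie on an affine line in $F^2$. If the line is not vertical, their total $\Phi$-mass is at most $\mathfrak m$, by Lemma \ref{frob} (applied to differences) and \eqref{count}. If it is vertical, that is, if $a$ is constant on it, the mass is at most $\mathfrak m'$ by \eqref{count}. We also note that
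\begin{equation}\label{crude}
\mathfrak m'\le(\beta/\alpha)^n\,\mathfrak m\le R^{1/4}\mathfrak m,\qquad\sum_\Gamma\Phi\le2^{n/2}\mathfrak m\,\mathfrak m'\le R^{1/2}\mathfrak m .
\end{equation}

\emph{Step 3: the weight.} Fix $\psi\in C_0^\infty(B(0,1))$ with $\psi\ge0$ and $\hat\psi>0$. For instance, take a Gaussian times a nonnegative positive definite bump function. Write $x=(x_1,x'',x_d)$, where $x''$ is absent if $d=2$. Put $X(x)=(R^{-3/4}x_1,R^{-1/2}x'',R^{-1}x_d)$ and
\[
V(x)=\psi(X)\sum_{\gamma\in\Gamma}\Phi(\gamma)\,e^{iN(a_1X_1-\tilde b_1X_d/2)}.
\]
Then $V\ge0$, $\hat V\ge0$ and $V\in C_0^\infty(B(0,R))$. We claim that
\begin{equation}\label{xray}
\tn V_X\lesssim R\,\mathfrak m .
\end{equation}

Let ${\rm L}$ have unit direction $\theta$. If $|\theta''|\ge1/2$, then ${\rm L}$ meets $\supp V$ in a set of length $\lesssim R^{1/2}$, and \eqref{crude} suffices. Otherwise $|\theta_1|\ge1/2$ or $|\theta_d|\ge1/2$. Put $\nu=X(\theta)$ and $\nu^*=(\nu_1,-\nu_d/2)$. Integration by parts along ${\rm L}$ gives
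\[
\int_{\rm L}V\lesssim\frac1{|\nu|}\sum_\gamma\Phi(\gamma)\Big\la\frac{N(a_1,\tilde b_1)\cdot\nu^*}{|\nu|}\Big\ra^{-2}\lesssim\frac{\mathfrak s}{|\nu^*|},
\]
where $\mathfrak s$ is the largest mass of a strip of width $1/N$ orthogonal to $\nu^*$.

If $|\theta_1|\ge1/2$, then $|\nu^*|\gtrsim R^{-3/4}$ and $\mathfrak s\le R^{1/4}\mathfrak m$, as required. If $|\theta_d|\ge1/2$, then $|\nu^*|\gtrsim1/R$, which settles the strips that correspond to non-vertical lines. In a strip that corresponds to a vertical line, the numbers $\tilde b_1$ lie in an interval of length $\lesssim R|\nu^*|/N$. They are separated by at least $(2\beta)^{1-n}\ge1/N$, so the mass is $\lesssim R|\nu^*|$. This proves \eqref{xray}.

\emph{Step 4: the test functions.} For $a\in\mathcal P$ consider the cap
\[
\{\xi\in S^{d-1}:\ \xi_d>0,\ |\xi_1-R^{-1/4}(a_1-t_1)|\le R^{-3/4},\ |\xi''|\le R^{-1/2}\}.
\]
The caps are disjoint, since $|a_1-a_1'|\ge(2S)^{1-n}>2/N$ for $a\ne a'$. Each has measure $\sim\kappa:=R^{-3/4-(d-2)/2}$. On the cap of $a$ we have $\xi_d=1-\frac12R^{-1/2}(a_1-t_1)^2+O(1/R)$.

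Let $\xi,\xi'$ lie in the caps of $a,a'$. The term $\gamma_{a,a'}$ contributes to $\hat V(\xi-\xi')$ the quantity $R\kappa^{-1}\Phi(\gamma_{a,a'})$ times the value of $\hat\psi$ at a point of a fixed compact set. All other terms are nonnegative. If $g$ is the indicator function of the union of the caps, then \eqref{energy} and \eqref{xray} give
\begin{align*}
\int|\widehat{g\,d\sigma}|^2V&=\iint g(\xi)g(\xi')\hat V(\xi-\xi')\,d\sigma(\xi)\,d\sigma(\xi')\\
&\gtrsim R\kappa\sum_{a,a'\in\mathcal P}\Phi(\gamma_{a,a'})\gtrsim R^{1/300}\,\tn V_X\,\|g\|_2^2 .
\end{align*}

For the resolvent, let $\mathbf g=g\,\Pi_s\mathbf e_1$, $\mathbf G(x)=\int e^{ix\cdot\xi}\mathbf g\,d\sigma$ and $\bff=V\mathbf G$. For large $R$ we have $\mathbf g(\xi)\cdot\mathbf g(\xi')\ge\frac12g(\xi)g(\xi')$. Hence
\[
J:=\int|\mathbf G|^2V=\|\bff\|^2_{L^2(V^{-1})}\gtrsim R^{1/300}\,\tn V_X\,\|g\|_2^2 .
\]
Also $J=\int\hat\bff\cdot\mathbf g\,d\sigma\le\|\Pi_s\hat\bff\|_{L^2(S^{d-1})}\|g\|_2$. By \eqref{imag} with $\omega=c_s$,
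\[
c_s\omega\,\|\bu\|_{L^2(V)}\,J^{1/2}\gtrsim J^2/\|g\|_2^2 .
\]
The last two displays give the theorem.
\end{proof}

\section{Proof of the key lemmas}

\begin{proof}[Proof of Lemma \ref{morawetz}]
Let $u_\eps=(P\mp i\eps)^{-1}f\in\mathcal S$. Near $\Sigma$, the functions $(p\mp i\eps)^{-1}$ converge as distributions of order one. Hence $u_\eps\to u$ and $Zu_\eps\to Zu$ pointwise, and $|u_\eps|\le C_f\la x\ra$. By Fatou's lemma and dominated convergence it suffices to treat $u_\eps$, uniformly in $\eps$. We drop the subscript and put $\mathcal E=\int|u|f^\sharp+\|f\|_2^2$.

For $R\ge1$ let $\Psi(x)=x(R^2+|x|^2)^{-1/2}$ and $B=\Psi\cdot Z$. We have $Pu=f\pm i\eps u$ and $\eps\|u\|_2^2\le\int|f||u|$. Therefore $|\la[P,B]u,u\ra|\lesssim\mathcal E$.

The convolution kernel $K$ of $P-1$ is a Schwartz function, and that of $Z_l$ is $-ix_lK$. By Taylor's formula,
\[
i[P,\Psi_j]=\sum_lZ_l\circ\partial_l\Psi_j+E_j,
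\]
where the kernel of $E_j$ is $O(\la x-y\ra^{-M}(R^2+|y|^2)^{-1})$ for all $M$. Computing $\partial_l\Psi_j$, we obtain
\begin{equation}\label{mor}
\int\frac{R^2|Zu|^2+|x\wedge Zu|^2}{(R^2+|x|^2)^{3/2}}\lesssim\mathcal E+\int\frac{|u|^2}{R^2+|x|^2}.
\end{equation}

Since $\nabla p\ne0$ on $\Sigma$, we can write $u=\sum_jb_j(D)Z_ju+b_0(D)f$, with fixed $b_j\in C_0^\infty$ and with $b_0$ bounded uniformly in $\eps$. The weights $R^2(R^2+|x|^2)^{-3/2}$ are at most 1 and uniformly tempered. So $R^{-1}\int_{|x|\le R}|u|^2$ is also bounded by the right side of \eqref{mor}.

Let $\mathcal N<\infty$ be the supremum of $R^{-1}\int_{|x|\le R}|u|^2$ over $R\ge R_0$. For such $R$ the last integral in \eqref{mor} is $\lesssim\mathcal N/R_0$. Fixing $R_0$ large, we get $\mathcal N\lesssim\mathcal E$, which bounds the first term of $\mathcal M(u)$. Then \eqref{mor} with $R=1$ bounds the second.
\end{proof}

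\begin{proof}[Proof of Lemma \ref{airy}]
Substitute $r=\delta s$ with $\delta=(h^2/c)^{1/3}$, and replace $Q$ by $Q/(c\delta)$. From now on $I$, $[w]$ and all derivatives of operators and vectors refer to $s$. With $\eps=h^{1/3}$ and $G=Q'$ we have
\[
1\le G\lesssim1,\qquad\|G'\|\lesssim\eps,\qquad\|\ad_Q^kG\|\lesssim_k\eps\quad(k\ge1),\qquad|I|\lesssim l_0\eps^{-2}.
\]
The implicit constants do not depend on $l_0$. With $f=u''+Qu$, the inequality to be proved becomes
\begin{equation}\label{goal}
\int w\|u\|^2\lesssim[w]^2\int w^{-1}\|f\|^2 .
\end{equation}
Put
\[
\Lambda=\la Q\ra,\qquad N(s)^2=\|u\|^2+\|\Lambda^{-1/2}u'\|^2,\qquad\mathcal E=\int\big(\|f\|N+\eps N^2\big)ds .
\]

\emph{Step 1: functions of $Q$.} Write $a\in S^m$ if $|a^{(j)}(q)|\lesssim_j\la q\ra^{m-j}$ on $\R$ for all $j$. Write $T\in\cO^m$ if, for each real $k$, the operator $\Lambda^{k-m}T\Lambda^{-k}$ is bounded uniformly in $s$ and $\eps$. We claim that $G\in\cO^0$ and that
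\begin{equation}\label{calc}
[a(Q),G]\in\eps\,\cO^{m-1},\qquad(a(Q))'-a'(Q)G\in\eps\,\cO^{m-2},
\end{equation}
uniformly for $a$ in bounded subsets of $S^m$.

For smooth $F(q,q')$, let $F\cdot T$ be the double operator integral \cite{BS}, in which $q$ and $q'$ act as left and right multiplication by $Q$. Let $E_n=1_{[n,n+1)}(Q)$. Expanding a cutoff of $F$ in a Fourier integral shows that
\[
\|E_n(F\cdot T)E_{n'}\|\lesssim\|F\|_{C^2([n-1,n+2]\times[n'-1,n'+2])}\,\|E_nTE_{n'}\| .
\]
For $|n-n'|\ge4$ take $F=(q-q')^{-k}$, with $T=\ad_Q^kG$ or $T=\ad_Q^{k+1}G$. It follows that, for all $n,n',k$,
\[
\|E_nGE_{n'}\|+\eps^{-1}\|E_n[Q,G]E_{n'}\|\lesssim_k\la n-n'\ra^{-k}.
\]
Let $F_1=(a(q)-a(q'))/(q-q')$ and $F_2=(F_1-a'(q))/(q-q')$. Then $[a(Q),G]=F_1\cdot[Q,G]$. The Daletskii-Krein formula \cite{BS} states that $(a(Q))'=F_1\cdot G$, which equals $a'(Q)G+F_2\cdot[Q,G]$. By Taylor's formula, $F_j$ and its derivatives of order at most two are $O(\la q\ra^{m-j}\la q-q'\ra^{M})$ for some $M=M(m)$. Schur's test in $(n,n')$ proves the claim.

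\emph{Step 2: the turning point.} We show that
\begin{equation}\label{turn}
\int\|\Lambda^{-5/4}u\|^2\lesssim\mathcal E .
\end{equation}
Let $a(q)=(K^2+q^2)^{-1/4}$ and $\psi=a+2qa'=K^2(K^2+q^2)^{-5/4}$. Since $|a'''|\le CK^{-3}\psi$ with $C$ absolute, we can fix $K$ so that $\|G\|^3|a'''|\le\psi$. Put $A_j=a^{(j)}(Q)G^j$ and
\[
e=\re\Big(\la u',A_0u'\ra+\la u,QA_0u\ra-\la u',A_1u\ra+\tfrac12\la u,A_2u\ra\Big).
\]
Using $u''=f-Qu$, we find
\begin{align*}
e'=\re\Big(&\la f,2A_0u'-A_1u\ra+\la u',(A_0'-A_1)u'\ra+\big\la u',\big(\tfrac12(A_2+A_2^*)-A_1'\big)u\big\ra\\
&+\big\la u,\big((QA_0)'+QA_1+\tfrac12A_2'\big)u\big\ra\Big).
\end{align*}
The first term is $O(\|f\|N)$. By \eqref{calc}, the operator in the second term is in $\eps\cO^{-5/2}$, and the one in the third is in $-a'(Q)G'+\eps\cO^{-7/2}$. So both terms are $O(\eps N^2)$. Up to errors of norm $O(\eps)$, the operator in the last term is $\psi(Q)G+\frac12a'''(Q)G^3$, and hence also
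\[
\psi(Q)^{1/2}\Big(G+\tfrac12(a'''/\psi)(Q)\,G^3\Big)\psi(Q)^{1/2}.
\]
The middle factor has real part at least $1/2$. Since $\int e'=0$, we get \eqref{turn}.

\emph{Step 3: outgoing and incoming waves.} We use a Liouville-Green substitution, made dissipative near the turning point. Fix $\eta\in C_0^\infty(\R)$ with $\eta\ge0$ and $\eta=4$ on $[-2,2]$. Let $\zeta(q)=q+i\eta(q)$, with argument in $[0,\pi]$, and put
\[
\kappa=\zeta^{1/2},\qquad\gamma=\zeta^{-1/4},\qquad\theta=\zeta^{1/4}.
\]
Then $\im\kappa\ge0$ and $(\im\kappa)^2=(|\zeta|-q)/2$, so $\im\kappa\ge1$ for $q\le2$. Define
\[
y_\pm=\gamma(Q)u'-\gamma'(Q)Gu\pm i\theta(Q)u,\qquad z_\pm=\Lambda^{-1/4}y_\pm .
\]
Solving for $u$ and then for $u'$ shows that $\|z_+\|+\|z_-\|\sim N$. Since $\kappa\gamma=\theta$, $\kappa\theta=\gamma\zeta$ and $\kappa\gamma'=-\theta'$, we have
\begin{align*}
y_\pm'\mp i\kappa(Q)y_\pm={}&\gamma(Q)f+i(\gamma\eta)(Q)u-(\gamma'(Q)G)'u\\
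&+\big((\gamma(Q))'-\gamma'(Q)G\big)u'\pm i\big((\theta(Q))'-\theta'(Q)G\big)u .
\end{align*}
By \eqref{calc}, $(\gamma'(Q)G)'\in\gamma'(Q)G'+\cO^{-9/4}$, and the two operators in the second line are in $\eps\cO^{-9/4}$ and $\eps\cO^{-7/4}$. Thus
\begin{equation}\label{first}
y_\pm'=\pm i\kappa(Q)y_\pm+\Lambda^{-1/4}(F_\pm+Tu),\qquad T\in\cO^{-2},\quad\|F_\pm\|\lesssim\|f\|+\eps N .
\end{equation}

\emph{Step 4: a multiplier adapted to the weight.} Normalize $[w]=1$, and let $s_1$ be the right endpoint of $I$. Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $q\le1$ and $\chi=1$ for $q\ge2$. Put $\nu(q)=1+\int_{-\infty}^q\chi^2$ and
\[
b(s,q)=\nu(q)^{-1/2}+\int_s^{s_1}\frac{w(t)\,dt}{(\nu(q)+t-s)^{1/2}},\qquad B(s)=b(s,Q(s)).
\]
Then $0\le b\le2$. The functions $b(s,\cdot)$ are bounded in $S^0$, because $\sigma^{1/2}(\nu+\sigma)^{-1/2}$ is bounded in $S^0$ for $\sigma>0$. With $\phi_\sigma=\chi\,(\nu+\sigma)^{-3/4}$ we have
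\[
-2\,\partial_qb=\phi_0^2+\int_s^{s_1}w(t)\,\phi_{t-s}^2\,dt .
\]
The functions $\phi_0$ and $\sigma^{1/4}\phi_\sigma$ form a bounded subset of $S^{-1/2}$. For $\phi$ in this set, \eqref{calc} and $G\ge1$ give
\[
\re\big(\phi(Q)^2G\big)\ge\phi(Q)G\phi(Q)-C\eps\Lambda^{-2}\ge\phi(Q)^2-C\eps\Lambda^{-2}.
\]
We integrate this against $w(t)(t-s)^{-1/2}dt$ and apply \eqref{calc} to $b(s,\cdot)$. The result is
\[
B'\le(\partial_sb+\partial_qb)(s,Q)+C\eps\Lambda^{-2}.
\]
Moreover,
\[
\partial_sb+\partial_qb=-\frac{w(s)}{\nu^{1/2}}-\frac1{2\nu^{3/2}}+\frac{1-\chi^2}2\Big(\frac1{\nu^{3/2}}+\int_s^{s_1}\frac{w(t)\,dt}{(\nu+t-s)^{3/2}}\Big).
\]
The last term is at most $1-\chi^2\le\im\kappa$. Since $\nu\lesssim\la q\ra$, there is $c'>0$ such that
\begin{equation}\label{Bprime}
B'\le-c'\big(w\Lambda^{-1/2}+\Lambda^{-3/2}\big)+\im\kappa(Q)+C\eps\Lambda^{-2}.
\end{equation}

Let $B_+=B+1$ and $B_-=B-3$. These operators commute with $Q$, and $1\le\pm B_\pm\le3$. By \eqref{first},
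\[
\la B_\pm y_\pm,y_\pm\ra'=\big\la\big(B'\mp2B_\pm\im\kappa(Q)\big)y_\pm,y_\pm\big\ra+2\re\la F_\pm+Tu,B_\pm z_\pm\ra .
\]
The term $\mp2B_\pm\im\kappa(Q)$ absorbs $\im\kappa(Q)$ in \eqref{Bprime}. Integrating over $I$, we obtain
\[
\int\big(w\|z_\pm\|^2+\|\Lambda^{-1/2}z_\pm\|^2\big)\lesssim\mathcal E+\int\|\Lambda^{-3/2}u\|\,\|\Lambda^{-1/2}z_\pm\| .
\]
The Cauchy-Schwarz inequality and \eqref{turn} now give, for every continuous $w>0$,
\begin{equation}\label{almost}
\int wN^2\lesssim[w]\,\mathcal E .
\end{equation}

\emph{Step 5: conclusion.} The constant weight has $[1]=2|I|^{1/2}\lesssim l_0^{1/2}/\eps$. So \eqref{almost} gives $\eps\int N^2\lesssim l_0^{1/2}\mathcal E$. If $l_0$ is small, it follows that $\mathcal E\le2\int\|f\|N$. For general $w$, \eqref{almost} then yields
\[
\int wN^2\lesssim[w]\Big(\int w^{-1}\|f\|^2\Big)^{1/2}\Big(\int wN^2\Big)^{1/2},
\]
which implies \eqref{goal}.
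\end{proof}

\end{document}
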